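\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title{Perfect state transfer between arbitrary vertices of a path with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kempton, Lippner and Yau proved that no potential produces perfect state transfer between the endpoints of a path with at least four vertices. We extend their theorem in two ways. First, we settle the problem for all pairs of vertices. Among paths with at least four vertices there is exactly one pair for which a potential can produce perfect state transfer, namely the second and fourth vertices of $P_5$, and we list all potentials that do so. Second, we attach arbitrary graphs to the two ends of a path with $d$ edges, and show that for any potential, perfect state transfer between these ends forces $d\in\{1,2,4,8\}$. The proofs combine a $2$-adic valuation with a rationality property of the transfer time.
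\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with adjacency matrix $A$. A \emph{potential} on $G$ is a real diagonal matrix $Q$, whose entry at a vertex $j$ we denote by $Q_j$. A quantum particle on $G$ evolves according to the discrete Schr\"odinger equation
\[
\frac{d}{dt}\varphi_t=iH\varphi_t,\qquad H=A+Q,
\]
so that $\varphi_t=e^{itH}\varphi_0$. We write $\1_u$ for the indicator vector of a vertex $u$.

\begin{definition}
Let $u\neq v$. There is \emph{perfect state transfer} from $u$ to $v$ at time $T>0$ if $e^{iTH}\1_u$ is a scalar multiple of $\1_v$.
\end{definition}

Physically, $G$ is a network of spins with equal couplings and $Q$ is a static magnetic field; see \cite{kay,godsil} for background. We ask how far such a field can make a state travel without loss along a uniform wire.

\paragraph{Paths:}
Numerical work in \cite{casaccino} suggested that a suitable potential gives perfect state transfer between the endpoints of $P_n$, the path on the vertices $1,\dots,n$. Kempton, Lippner and Yau \cite[Theorem 1.1]{KLY} disproved this for every $n\geq4$. Their proof starts from two facts that are special to the endpoints: the potential must be mirror symmetric, and every eigenvalue is subject to an arithmetic condition. For internal vertices, symmetry cannot be assumed, and eigenvectors that vanish at $u$ and $v$ impose no condition on their eigenvalues.

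In related problems, internal vertices are known to behave differently. Chains with non-uniform couplings can have perfect state transfer without mirror symmetry \cite{CVZZ}, and an unweighted path can have pretty good state transfer between internal vertices without having it between its endpoints \cite{CGvB}. Kirkland, McLaren, Pereira, Plosker and Zhang \cite[Proposition 2.1]{KMPPZ} relate perfect state transfer between $j$ and $n+1-j$ to transfer between the endpoints, under the hypothesis that no eigenvector vanishes at $j$. They ask whether the former implies the latter without this hypothesis.

Our first result is a complete classification.

\begin{theorem}\label{thm:paths}
Let $n\geq4$, let $u<v$ be vertices of $P_n$, and let $Q$ be any potential. There is perfect state transfer from $u$ to $v$ if and only if $n=5$, $(u,v)=(2,4)$, and up to an additive constant
\[
Q=\operatorname{diag}(0,w,0,w,0),\qquad w^2=\frac{4(3m^2-\ell^2)}{\ell^2-m^2},
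\]
where $m$ and $\ell$ are positive integers of opposite parity with $m<\ell<\sqrt3\,m$. In this case transfer occurs at time $\pi\sqrt{(\ell^2-m^2)/2}$.
\end{theorem}

The case $(u,v)=(1,n)$ is the theorem of \cite{KLY}, which our proof does not use. One exceptional example is $w=\sqrt{12/5}$, with $T=\pi\sqrt{5/2}$. It answers the question of \cite{KMPPZ} in the negative, with all edge weights equal to $1$. For $n\le3$ our argument shows that only the endpoints can be involved, and those potentials are listed in \cite[Section 3]{KLY}. Thus no potential on any path transfers a state perfectly over a distance greater than two.

\paragraph{Vertices joined by a corridor:}
Much of the proof does not depend on what lies beyond $u$ and $v$.

\begin{definition}
The vertices $u$ and $v$ are joined by a \emph{corridor of length $d$} if $G$ is obtained from two disjoint graphs $X\ni u$ and $Y\ni v$ by adding a path from $u$ to $v$ with $d$ edges and $d-1$ new vertices.
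\end{definition}

For $Q=0$, Coutinho, Godsil, Juliano and van Bommel \cite{bridges} showed that perfect state transfer across a corridor of length $1$ or $2$ happens only in $P_2$ and $P_3$. Coutinho, Juliano and Spier extended this to symmetrically decorated paths of any length \cite{decorated}, and also excluded all trees with more than three vertices \cite{trees}. When $Q=0$, the relevant eigenvalues differ by at least $1$, and the arguments in \cite{bridges,decorated} depend on this. A real potential removes that restriction, as the examples in Theorem~\ref{thm:paths} show. Nevertheless, the length of the corridor remains bounded.

\begin{theorem}\label{thm:corridor}
Let $u$ and $v$ be joined by a corridor of length $d$, and suppose that for some potential there is perfect state transfer from $u$ to $v$ at time $T$. Then
\[
d\in\{1,2,4,8\},
\]
and $2(T/\pi)^d$ is a quotient of two odd integers. If the potential is rational, then $d\le2$.
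\end{theorem}

Here $X$, $Y$ and $Q$ are arbitrary, and no symmetry is assumed. We exclude $d=4$ and $d=8$ when $G$ is a path. We do not know whether these two values occur for other graphs.

The use of parity through reduction modulo $2$ comes from \cite{KLY}. Since our potentials need not be rational, we extend the $2$-adic valuation to all real numbers, as in Monsky's work on dissections \cite{monsky}. We also use two classical ideas: the uniqueness of Pad\'e approximants, and the divisibility by a factorial of the constant in the Prouhet--Tarry--Escott problem (see \cite{PTE}).

\section{Preliminaries}

Let $R(x)$ be the $2\times2$ principal submatrix of $(xI-H)^{-1}$ indexed by $u$ and $v$, and put
\[
F_\pm=\frac{1}{R_{uu}\pm R_{uv}}.
\]
Rational functions of this kind are a standard tool in the subject; see \cite{KSSW,decorated}. The next lemma is the usual spectral characterization of perfect state transfer \cite{kay,KLY}, stated in terms of $F_\pm$.

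\begin{lemma}\label{lem:pst}
Perfect state transfer from $u$ to $v$ occurs at time $T=\pi c$ if and only if $R_{uu}=R_{vv}$ and, after a suitable constant is added to $Q$, the number $c\theta$ is an even integer for every zero $\theta$ of $F_+$ and an odd integer for every zero $\theta$ of $F_-$. In that case the zeros of $F_\pm$ are simple, and they are the eigenvalues that occur in the spectral decomposition of $\1_u\pm\1_v$.
\end{lemma}

\begin{proof}
Let $E_\theta$ be the spectral projections of $H$. If $R_{uu}=R_{vv}$, then
\[
\frac{2}{F_\pm}=\sum_\theta\frac{\|E_\theta(\1_u\pm\1_v)\|^2}{x-\theta}.
\]
This gives the last assertion, and shows that the parity condition is equivalent to
\begin{equation}\label{eq:pm}
e^{iTH}(\1_u\pm\1_v)=\pm(\1_u\pm\1_v).
\end{equation}
Adding these two equations gives perfect state transfer. Conversely, if transfer occurs, shift $Q$ so that $e^{iTH}\1_u=\1_v$. Then $\|E_\theta\1_u\|=\|E_\theta\1_v\|$ for all $\theta$, so $R_{uu}=R_{vv}$. Since $e^{iTH}$ is symmetric and unitary, it also sends $\1_v$ to $\1_u$, and \eqref{eq:pm} follows.
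\end{proof}

Whenever we assume perfect state transfer, we put $c=T/\pi$ and normalize $Q$ as in the lemma. All the conditions are symmetric in $u$ and $v$.

Fix a valuation $\nu:\C\to\Q\cup\{\infty\}$ that extends the $2$-adic valuation of $\Q$, with $\nu(2)=1$. One is obtained from any field isomorphism $\C\cong\overline{\Q}_2$. Set
\[
\OO=\{\alpha:\nu(\alpha)\geq0\},\qquad \m=\{\alpha:\nu(\alpha)>0\},\qquad \Z_{(2)}=\OO\cap\Q .
\]
A bar denotes reduction modulo $\m$. The field $\OO/\m$ has characteristic $2$. The roots of a monic polynomial in $\OO[x]$ lie in $\OO$, so its monic factors lie in $\OO[x]$. We will often use that a non-zero rational number has integer valuation. For a vector $f$ we write $\nu(f)=\min_i\nu(f_i)$.

\begin{lemma}\label{lem:growth}
Let $M$ be a square matrix whose off-diagonal entries lie in $\OO$. If $f$ is a linear combination of eigenvectors of $M$ with eigenvalues in $\OO$, then $\nu(M^jf)\geq\nu(f)$ for all $j\geq0$.
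\end{lemma}

\begin{proof}
It suffices to treat $j=1$. Suppose that $\nu(Mf)=\nu(f)-\delta$ with $\delta>0$, and that this value is attained in coordinate $i$. The off-diagonal terms of $(Mf)_i$ have valuation at least $\nu(f)$. Hence $\nu(M_{ii}f_i)=\nu(f)-\delta$, and so $\nu(M_{ii})\le-\delta$. In $(M^2f)_i$ the diagonal term now has valuation at most $\nu(Mf)-\delta$, while the other terms have valuation at least $\nu(Mf)$. Thus $\nu(M^2f)\le\nu(Mf)-\delta$. Repeating this gives $\nu(M^jf)\to-\infty$. But the hypothesis on $f$ implies that $\nu(M^jf)$ is bounded below.
\end{proof}

The first part of the following lemma extends to arbitrary potentials the fact, proved in \cite{decorated} for $Q=0$, that perfect state transfer cannot occur at time $\pi$.

\begin{lemma}\label{lem:integral}
If there is perfect state transfer from $u$ to $v$, then $\nu(c)<0$, and all entries of $H^j\1_u$ lie in $\OO$ for every $j\geq0$.
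\end{lemma}

\begin{proof}
Write $\1_u=f_++f_-$ with $f_\pm=(\1_u\pm\1_v)/2$. The eigenvalues of $cH$ that occur in $f_+$ are even, and those that occur in $f_-$ are odd. Therefore $(cH)^{2^j}\1_u$ converges to $f_-$ with respect to $\nu$. If $\nu(c)\geq0$, then by Lemma~\ref{lem:growth} all these vectors have valuation at least $0$, whereas $\nu(f_-)=-1$. So $\nu(c)<0$. The eigenvalues of $H$ that occur in $\1_u$ then lie in $c^{-1}\Z\subset\OO$, and Lemma~\ref{lem:growth} applies to $H$.
\end{proof}

\section{Vertices joined by a corridor}\label{sec:corridor}

Label the corridor $u=0,1,\dots,d=v$. Let $\phi_{i,j}$ be the characteristic polynomial of the restriction of $H$ to $\{i,\dots,j\}$, with $\phi_{i,i-1}=1$ and $\phi_{i,i-2}=0$. The three-term recurrence for these polynomials gives the familiar identity
\begin{equation}\label{eq:cont}
\phi_{i,j-1}\,\phi_{i+1,j}-\phi_{i,j}\,\phi_{i+1,j-1}=1\qquad(i\le j).
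\end{equation}
Let $J$ be the restriction of $H$ to $\{1,\dots,d-1\}$, and put
\[
W=\phi_{1,d-1},\qquad W_u=\phi_{2,d-1},\qquad W_v=\phi_{1,d-2}.
\]
For $d\geq2$, the entries of $(xI-J)^{-1}$ in positions $(1,1)$, $(1,d-1)$ and $(d-1,d-1)$ are $W_u/W$, $1/W$ and $W_v/W$. The recurrence also gives
\begin{equation}\label{eq:shift}
\phi_{1,j-1}(J)\1_1=\1_j=\phi_{j+1,d-1}(J)\1_{d-1}\qquad(1\le j\le d-1).
\end{equation}
In particular $W_u(J)\1_{d-1}=\1_1$.

Let $y(x)=\chi^T(xI-H_{X-u})^{-1}\chi$, where $H_{X-u}$ is the restriction of $H$ to $X-u$ and $\chi$ is the indicator vector of the neighbors of $u$ in $X$. Define $z(x)$ in the same way from $Y$ and $v$. These functions vanish at infinity, and their poles are simple with positive residues. Taking a Schur complement,
\begin{equation}\label{eq:schur}
R^{-1}=\begin{bmatrix}x-Q_0-y-W_u/W&-1/W\\-1/W&x-Q_d-z-W_v/W\end{bmatrix}.
\end{equation}

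For the rest of this section, assume that there is perfect state transfer from $u$ to $v$. By Lemma~\ref{lem:pst} the two diagonal entries in \eqref{eq:schur} agree, and
\begin{equation}\label{eq:F}
F_\pm=x-Q_0-y-\frac{W_u\pm1}{W}=x-Q_d-z-\frac{W_v\pm1}{W}.
\end{equation}

\subsection{The proof of Theorem~\ref{thm:corridor}}

The proof turns on the number of roots of $W$ that are poles of both $F_+$ and $F_-$. After computing $\nu(c)$, we show that at least about half of the roots are of this kind. A divisibility argument then shows that only $O(\log d)$ of them can be.

\paragraph{Step 1: a polynomial identity.}

\begin{claim}\label{cl:factor}
There are monic real polynomials $p,q,h,k,r,s$, with $hkrs$ square-free, such that
\begin{equation}\label{eq:factor}
F_+=\frac{p}{hkr},\qquad F_-=\frac{q}{hks},\qquad W=hrs,\qquad qr-ps=2k,
\end{equation}
where both fractions are in lowest terms. Moreover $W_u=1$ at the roots of $r$, and $W_u=-1$ at the roots of $s$.
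\end{claim}

\begin{proof}
By \eqref{eq:F}, the poles of $F_\pm$ are simple. Write $F_+=p/(gr)$ and $F_-=q/(gs)$ in lowest terms, where $g$ is the greatest common divisor of the two monic denominators. Then $grs$ is square-free. Since $F_--F_+=2/W$, we have $W(qr-ps)=2grs$. At a root of $rs$ exactly one of $F_\pm$ has a pole, so $rs$ divides $W$. Write $W=hrs$. Then $h$ divides $g$, and $k=g/h$ satisfies \eqref{eq:factor}.

Let $\theta$ be a root of $r$, and let $f$ be a unit eigenvector of $J$ for $\theta$. The residues of $W_u/W$, $1/W$ and $W_v/W$ at $\theta$ are $f_1^2$, $f_1f_{d-1}\neq0$ and $f_{d-1}^2$. As $F_-$ has no pole at $\theta$, adding its two expressions in \eqref{eq:F} gives
\[
\operatorname{Res}_\theta y+\operatorname{Res}_\theta z+(f_1-f_{d-1})^2=0.
\]
All three terms are non-negative, so $f_1=f_{d-1}$, and $W_u(\theta)=f_1^2/(f_1f_{d-1})=1$. At a root of $s$, the same argument with $F_+$ gives $f_1=-f_{d-1}$.
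\end{proof}

Put
\[
N=\deg h+1,\qquad \tau=\deg(rs),\qquad\text{so that}\qquad d=N+\tau.
\]
Since $F_\pm=x+O(1)$ at infinity,
\begin{equation}\label{eq:deg}
\deg p=N+\deg(kr),\qquad\deg q=N+\deg(ks),\qquad\deg(ps)=\deg(qr)=d+\deg k.
\end{equation}
For a monic polynomial $f$, let $\hat f(x)=c^{\deg f}f(x/c)$ be the monic polynomial whose roots are $c$ times those of $f$. By Lemma~\ref{lem:pst}, the roots of $\hat p$ are even integers and the roots of $\hat q$ are odd integers. The last identity in \eqref{eq:factor} becomes
\begin{equation}\label{eq:hat}
\hat q\hat r-\hat p\hat s=C\hat k,\qquad C=2c^d.
\end{equation}

\begin{claim}\label{cl:rational}
The polynomials $\hat r,\hat s,\hat k$ have rational coefficients, and $C\in\Q$.
\end{claim}

\begin{proof}
Consider monic polynomials $r_1,s_1$, of the same degrees as $r,s$, that satisfy $\deg(\hat qr_1-\hat ps_1)\le\deg k$. This is a linear system over $\Q$ in their coefficients, and $(\hat r,\hat s)$ is a solution. For any solution,
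\[
\hat p\,(s_1\hat r-r_1\hat s)=r_1(\hat q\hat r-\hat p\hat s)-\hat r(\hat qr_1-\hat ps_1)
\]
has degree at most $\deg(kr)<\deg p$. Hence $s_1\hat r=r_1\hat s$. Since $\hat r$ and $\hat s$ are coprime, $(r_1,s_1)=(\hat r,\hat s)$. The solution is unique, and is therefore rational. The rest follows from \eqref{eq:hat}.
\end{proof}

\paragraph{Step 2: the valuation of the transfer time.}

For $0\le j\le d$, a walk with $j+1$ steps from $0$ to $j$ follows the corridor and uses one loop. So the entry of $H^{j+1}\1_u$ at $j$ is $Q_0+\dots+Q_j$. By Lemma~\ref{lem:integral},
\begin{equation}\label{eq:Qint}
Q_0,\dots,Q_d\in\OO,
\end{equation}
and hence $W,W_u,h,r,s\in\OO[x]$.

\begin{claim}\label{cl:time}
We have $\nu(c)=-1/d$, and so $\nu(C)=0$.
\end{claim}

\begin{proof}
Let $\eta=-\nu(c)$. By Lemma~\ref{lem:integral} and Claim~\ref{cl:rational}, $\eta d$ is a positive integer. Since $\deg k<\deg q$, equation \eqref{eq:hat} shows that $\hat k$ is the remainder of
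\[
-\tfrac12\,c^{\deg s-d}\;\hat p(x)\,s(x/c)
\]
on division by the monic integer polynomial $\hat q$. If $\eta(d-\deg s)>1$, then the displayed polynomial lies in $\m[x]$, and so does its remainder. This is impossible because $\hat k$ is monic. Hence $\eta(d-\deg s)\le1$. Dividing by $\hat p$ instead gives $\eta(d-\deg r)\le1$. One of $r,s$ has degree at most $(d-1)/2$, so $\eta\le2/(d+1)$. Thus $\eta d<2$, and $\eta d=1$.
\end{proof}

This proves the assertion about $T$ in Theorem~\ref{thm:corridor}. It also settles the case of a rational potential, where $c^2$ is rational for the following standard reason (compare \cite{godsil2}). Before normalization, the zeros of $F_+$ and $F_-$ together are the roots of the minimal polynomial of $\1_u$ with respect to a rational matrix. The sum of their squared differences is therefore rational, and it equals a positive integer divided by $c^2$. So $\nu(c^2)=-2/d$ is an integer, and $d\le2$.

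\paragraph{Step 3: a lower bound on $N$.}

\begin{claim}\label{cl:reduce}~
\begin{enumerate}
\item The polynomials $\hat r,\hat s,\hat k$ lie in $\Z_{(2)}[x]$, and each of $p,q,r,s,k$ reduces to a power of $x$ modulo $\m$.
\item The polynomials $\hat r$ and $\hat s$ are coprime modulo $2$.
\item The polynomial $\overline W_u-1$ is divisible by $x^\tau$.
\end{enumerate}
\end{claim}

\begin{proof}
Each coefficient of $\hat r$ or $\hat s$ lies in $c^j\OO$ for some $j<d$, so its valuation exceeds $-1$. Being rational, it lies in $\Z_{(2)}$. The same then holds for $\hat k$ by \eqref{eq:hat}. As $c^{-1}\in\m$, part 1 follows.

For the other parts we may assume $\tau\geq1$. Let $B=\sum_{j<\tau}B_jx^j\in\OO[x]$ be the remainder of $W_u$ modulo $rs$. By Claim~\ref{cl:factor}, $B(x/c)$ is the unique polynomial of degree less than $\tau$ that is congruent to $1$ modulo $\hat r$ and to $-1$ modulo $\hat s$. So its coefficients $b_j=c^{-j}B_j$ are rational. For $j\geq1$ they have positive valuation, and hence $\nu(b_j)\geq1$.

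If $\alpha$ is a root of $\hat r$ and $\beta$ is a root of $\hat s$, then
\[
2=\sum_{j\geq1}b_j(\alpha^j-\beta^j)\in2(\alpha-\beta)\OO.
\]
Thus $\bar\alpha\neq\bar\beta$, which is part 2. Finally, $\nu(B_j)\geq1-j/d>0$ for $j\geq1$, so $\overline B$ is constant. Evaluating at a root of $rs$ gives $\overline B=1$. Since $\overline{rs}=x^\tau$, this is part 3.
\end{proof}

\begin{claim}\label{cl:half}
We have $\tau\le N$, and so $N\le d\le2N$.
\end{claim}

\begin{proof}
Assume $\tau\geq1$, so that $N\le d-1$. By Claim~\ref{cl:reduce}, $\overline W=x^\tau\bar h$ divides $\bar h(\overline W_u-1)$. Evaluate the latter polynomial at $\bar J$ and apply it to $\1_{d-1}$. The Cayley--Hamilton theorem and \eqref{eq:shift} give
\[
\bar h(\bar J)\1_1=\bar h(\bar J)\1_{d-1}.
\]
Since $h$ is monic of degree $N-1$, the left side has entry $1$ at the vertex $N$. The right side vanishes at all vertices smaller than $d-N=\tau$. Hence $\tau\le N$.
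\end{proof}

\paragraph{Step 4: an upper bound on $N$.}

Put $\xi=1/x$. By \eqref{eq:deg} and \eqref{eq:hat},
\begin{equation}\label{eq:series}
\frac{\hat q\hat r}{\hat p\hat s}=1+C\xi^d+O(\xi^{d+1})\qquad\text{in }\Z_{(2)}[[\xi]].
\end{equation}
For a polynomial $g$, let $\Sigma(g)$ be the sum of $g$ over the roots of $\hat p\hat s$ minus its sum over the roots of $\hat q\hat r$, with multiplicities. We have $\Sigma(1)=0$, and the logarithm of the left side of \eqref{eq:series} is $\sum_{j\geq1}\Sigma(x^j)\xi^j/j$. Therefore
\begin{equation}\label{eq:PTE}
\Sigma(g)=0\ \text{ if }\deg g<d,\qquad\Sigma(g)=dC\ \text{ if $g$ is monic of degree $d$}.
\end{equation}
Let $\rho=\hat r\hat s$. In $\Sigma(\rho g)$ only the roots of $\hat p$ and $\hat q$ contribute, and they are integers. Since $\nu(C)=0$, we obtain the following test.

\begin{claim}\label{cl:test}
If $g$ is monic of degree $N$ and $\nu(\rho(n)g(n))\geq j$ for all $n\in\Z$, then $\nu(d)\geq j$. \qed
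\end{claim}

From now on let $d\geq3$, so that $N\geq2$ by Claim~\ref{cl:half}. Taking $g=x(x-1)\cdots(x-N+1)$ shows that $2^{\nu(N!)}$ divides $d$. For $N=6,7$ this power of $2$ is $16$, and for $N\geq8$ it is at least $2^{\lfloor N/2\rfloor+3}$. In both cases it exceeds $2N$, contrary to Claim~\ref{cl:half}. The values $N=2,3,4,5$ leave only
\begin{equation}\label{eq:list}
(d,\tau)\in\{(4,2),\ (4,1),\ (6,3),\ (8,4),\ (8,3)\}.
\end{equation}

\begin{claim}\label{cl:power}
All roots of $\bar\rho$ lie in $\F_2$. Consequently the left side of \eqref{eq:series} reduces to $(1+\xi)^M$ for some integer $M$, and $d=2^{\nu(M)}$.
\end{claim}

\begin{proof}
We use that for an integer $M\neq0$, the lowest term of $(1+\xi)^M-1$ in $\F_2[[\xi]]$ has exponent $2^{\nu(M)}$.

Suppose that $\alpha\notin\F_2$ is a root of $\bar\rho$. The roots of $\hat p\hat q\rho$ have at most $\tau+2\le d$ distinct residues. So there is $g\in\OO[x]$ of degree less than $d$ such that $\bar g$ equals $1$ at $\alpha$ and vanishes at the other residues. Reducing $\Sigma(g)=0$ modulo $\m$ shows that $\alpha$ has even multiplicity in $\bar\rho$. As $\bar\rho\in\F_2[x]$ has degree at most $4$, this forces $\bar\rho=(x^2+x+1)^2$ and $d=8$. By Claim~\ref{cl:reduce}(2), $\rho$ equals $\hat r$ or $\hat s$. Since $(1+\xi+\xi^2)^2=(1+\xi^6)/(1+\xi)^2$ over $\F_2$, equation \eqref{eq:series} then says that some integer power of $1+\xi$ is congruent to $1+\xi^6$ modulo $\xi^8$. This is impossible.

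So $\bar\rho$ is a product of powers of $x$ and $x+1$. The same is true of $\hat p$ and $\hat q$ modulo $2$, and the remaining assertions follow by reducing \eqref{eq:series}.
\end{proof}

In particular $d\neq6$. This completes the proof of Theorem~\ref{thm:corridor}. \qed

\subsection{Corridors of length four and eight}

For the application to paths we need more information on the two remaining lengths.

\begin{lemma}\label{lem:structure}
If $d\in\{4,8\}$, then $d=2N$, $s=1$, and $\hat r$ is congruent to $x^N$ or $(x+1)^N$ modulo $2$. Furthermore,
\begin{align}
h&=\phi_{1,N-1}=\phi_{N+1,d-1},\label{eq:h}\\
r&=(x-Q_N)h-\phi_{1,N-2}-\phi_{N+2,d-1},\label{eq:r}\\
q/k&=(x-Q_0)h-hy-\phi_{2,N-1}.\label{eq:q}
\end{align}
\end{lemma}

\begin{proof}
We apply Claim~\ref{cl:test} to the cases in \eqref{eq:list}. If $(d,\tau)=(4,1)$, take $g=(\rho+1)(\rho+2)(\rho+3)$. Then $\rho g$ is divisible by $8$ at all integers, a contradiction. If $(d,\tau)=(8,3)$, use Claim~\ref{cl:power} to choose an integer $n_0$ with $\rho(n_0)$ even, and take
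\[
g=\prod_{j\in\{0,1,2,3,5\}}(x-n_0-j).
\]
When $n-n_0$ is even, $\rho(n)$ is even and the factors with $j=0,2$ contribute a multiple of $8$. When $n-n_0$ is odd, the factors with $j=1,3,5$ contribute a multiple of $16$. So $16$ divides $d$, again a contradiction. Thus $\tau=N$.

If both $0$ and $1$ were roots of $\bar\rho$, then $\rho$ would be even at all integers. We would get a contradiction from $g=\rho+2$ when $d=4$, and from $g=x(x-1)(x-2)(x-3)$ when $d=8$. So $\bar\rho$ is $x^N$ or $(x+1)^N$, and by Claim~\ref{cl:reduce}(2) one of $r,s$ equals $1$.

Put $\varepsilon=1$ if $s=1$ and $\varepsilon=-1$ if $r=1$. By Claim~\ref{cl:factor}, $W$ divides $h(W_u-\varepsilon)$. As in Claim~\ref{cl:half}, but now without reduction,
\[
h(J)\1_1=\varepsilon\,h(J)\1_{d-1}.
\]
The left side is supported on $\{1,\dots,N\}$ and has entry $1$ at $N$. The right side is supported on $\{N,\dots,d-1\}$ and has entry $\varepsilon$ at $N$. Hence $\varepsilon=1$, and both sides equal $\1_N$. A polynomial $f$ of degree less than $d-1$ is determined by $f(J)\1_1$, and also by $f(J)\1_{d-1}$. So \eqref{eq:shift} gives \eqref{eq:h}.

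Expanding $W=hr$ at the vertex $N$ gives \eqref{eq:r}. Expanding $W_u$ at the same vertex and using \eqref{eq:cont}, we find
\[
W_u=\phi_{2,N-1}\,r+\phi_{2,N-1}\phi_{1,N-2}-\phi_{2,N-2}\phi_{1,N-1}=\phi_{2,N-1}\,r+1.
\]
Substituting this into \eqref{eq:F} and using $hF_-=q/k$ gives \eqref{eq:q}.
\end{proof}

\section{Potential on paths}

We now prove Theorem~\ref{thm:paths}. Suppose that $G$ is a path with perfect state transfer from $u$ to $v$. Relabel its vertices as $-a,\dots,d+b$, with $u=0$ and $v=d$, and keep the notation of Section~\ref{sec:corridor}. The argument for \eqref{eq:Qint} now applies to every vertex, so all the $Q_j$ lie in $\OO$. We have $y=\phi_{-a,-2}/\phi_{-a,-1}$. This is zero if $a=0$, and otherwise
\begin{equation}\label{eq:y}
y=\frac1x+\frac{Q_{-1}}{x^2}+\frac{Q_{-1}^2+[a\geq2]}{x^3}+O(x^{-4}).
\end{equation}
Here a bracket equals $1$ if the condition inside holds, and $0$ otherwise. There are similar expansions for $z$, $W_u/W$ and $W_v/W$.

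\begin{lemma}\label{lem:tails}
We have $\deg k\le a\le N-1$ and $b\le N-1$.
\end{lemma}

\begin{proof}
The roots of $k$ are poles of $F_-$ and are not roots of $W$. They are therefore poles of $y$, so $\deg k\le a$. Next, \eqref{eq:F} and \eqref{eq:factor} give
\[
hy=(x-Q_0)h-\frac{q}{ks}-\frac{W_u-1}{rs}.
\]
All denominators here are monic polynomials in $\OO[x]$, so we may reduce modulo $\m$. By Claim~\ref{cl:reduce}, the right side reduces to a polynomial. By \eqref{eq:cont}, $\phi_{-a,-1}$ and $\phi_{-a,-2}$ remain coprime modulo $\m$. Hence $\bar\phi_{-a,-1}$ divides $\bar h$, and $a\le N-1$. The bound on $b$ follows by symmetry.
\end{proof}

If $d=1$, then $N=1$, so $a=b=0$ and $G=P_2$. By Theorem~\ref{thm:corridor} it remains to consider $d=2,4,8$.

\subsection{State transfer on $P_5$}

Let $d=2$. Then $W=x-Q_1$ and $W_u=W_v=1$, so \eqref{eq:F} gives $Q_0=Q_2$ and $y=z$. Also $a,b\le N-1\le1$. If $G\neq P_3$, it follows that $a=b=1$, $Q_{-1}=Q_3$ and $h=W$. Thus $G=P_5$, and $u,v$ are its second and fourth vertices. Since $F_-=x-Q_0-1/(x-Q_{-1})$ has a pole at the root of $h$, we get $Q_{-1}=Q_1$. Up to an additive constant, $Q=\operatorname{diag}(0,w,0,w,0)$.

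For any potential of this form, \eqref{eq:schur} gives $R_{uu}=R_{vv}$ and
\[
F_+=x-w-\frac3x,\qquad F_-=x-w-\frac1x.
\]
The zeros are $(w\pm\sqrt{w^2+12})/2$ and $(w\pm\sqrt{w^2+4})/2$, respectively. By Lemma~\ref{lem:pst}, there is perfect state transfer at time $\pi c$ if and only if
\[
c\sqrt{w^2+12}=2\ell,\qquad c\sqrt{w^2+4}=2m
\]
for positive integers $\ell,m$ of opposite parity. These equations are equivalent to
\[
c^2=\frac{\ell^2-m^2}{2},\qquad w^2=\frac{4(3m^2-\ell^2)}{\ell^2-m^2},
\]
which have a real solution with $c>0$ exactly when $m<\ell<\sqrt3\,m$. These are the potentials in Theorem~\ref{thm:paths}.

\subsection{Distances four and eight}

The following result completes the proof of Theorem~\ref{thm:paths}.

\begin{theorem}
No potential on a path gives perfect state transfer between two vertices at distance $4$ or $8$.
\end{theorem}

\begin{proof}
Suppose otherwise. Lemma~\ref{lem:structure} applies, with $N\in\{2,4\}$. By \eqref{eq:deg} and Lemma~\ref{lem:tails}, $\deg q=N+\deg k<2N$. The exponent $M$ of Claim~\ref{cl:power} is $\deg q$ if $\hat r\equiv x^N$, and is $\deg q+N$ if $\hat r\equiv(x+1)^N$. Since $2N$ divides $M$, we must have
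\[
k=1,\qquad\hat r\equiv\hat q\equiv(x+1)^N\pmod2.
\]
In particular $hy$ is a polynomial, by \eqref{eq:q}.

Also $r\neq q$. Otherwise all the roots in the definition of $\Sigma$ would be integers. Then \eqref{eq:PTE} with $g=x(x-1)\cdots(x-d+1)$ would give $\nu(d!)\le\nu(d)$, which is false.

For convenience, we now subtract $1/c$ from the potential and translate all the polynomials accordingly. The $Q_j$ stay in $\OO$, the polynomials $\hat r,\hat q$ stay rational, and \eqref{eq:F} and \eqref{eq:h}--\eqref{eq:y} remain valid. After this shift $\hat r\equiv\hat q\equiv x^N\pmod 2$. Since $c^{-1}\in\m$,
\begin{equation}\label{eq:2m}
r\equiv q\equiv x^N\pmod{2\m}.
\end{equation}

\begin{claim}\label{cl:multiple}
The polynomial $r-q$ is not a constant multiple of $h$.
\end{claim}

\begin{proof}
Otherwise $\hat h$ is a constant multiple of $\hat r-\hat q\neq0$. Being monic, it is then rational. By \eqref{eq:r}, the remainder of $\hat r$ modulo $\hat h$ has leading coefficient $-2c^2$. This number is irrational, because $\nu(c^2)=-1/N$.
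\end{proof}

\paragraph{Distance four.}
Here $N=2$, and \eqref{eq:y} shows that $hy$ is the constant $a\in\{0,1\}$. By \eqref{eq:r} and \eqref{eq:q},
\[
r-q=(Q_0-Q_2)h+a-1.
\]
Now \eqref{eq:2m} gives first $Q_0-Q_2\in\m$ and then $a=1$. This contradicts Claim~\ref{cl:multiple}.

\paragraph{Distance eight.}
Here $h=x^3+h_1x^2+h_2x+h_3$. Call $(\alpha,\beta,\gamma)$ a \emph{block} if $P_3$ with this potential has characteristic polynomial $h$, that is,
\[
h=(x-\alpha)(x-\beta)(x-\gamma)-(x-\alpha)-(x-\gamma).
\]
The reverse of a block is a block. By \eqref{eq:h}, both $(Q_1,Q_2,Q_3)$ and $(Q_5,Q_6,Q_7)$ are blocks. With $\psi(x)=h(x)+3x+h_1$, every block satisfies
\begin{equation}\label{eq:block}
h_1=-(\alpha+\beta+\gamma),\qquad h_2=\alpha\beta+\beta\gamma+\alpha\gamma-2,\qquad\alpha=\gamma+h(\gamma),\qquad\psi(\beta)=0.
\end{equation}
So a block is determined by its last entry, and is determined up to reversal by its middle entry.

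For any number $\gamma$ put
\[
\mu_\gamma(x)=x^2+(\gamma+h_1)x+\gamma^2+h_1\gamma+h_2+1.
\]
For a block, \eqref{eq:block} gives
\begin{equation}\label{eq:mu}
\mu_\gamma=(x-\alpha)(x-\beta)-1,\qquad\mu_\alpha-\mu_\gamma=(\alpha-\gamma)(x-\beta).
\end{equation}
Thus \eqref{eq:r} and \eqref{eq:q} yield
\begin{align}
r&=(x-Q_4)h-\mu_{Q_3}-\mu_{Q_5},\label{eq:r8}\\
r-q&=(Q_0-Q_4)h+\mu_{Q_1}+hy-\mu_{Q_3}-\mu_{Q_5}.\label{eq:diff}
\end{align}

\begin{claim}\label{cl:pairs}
We have $hy=\mu_{Q_{-1}}$ and $Q_7\in\{Q_1,Q_{-1}\}$. Modulo $\m$, the multisets $\{Q_1,Q_{-1}\}$ and $\{Q_3,Q_5\}$ agree.
\end{claim}

\begin{proof}
By \eqref{eq:2m}, all coefficients of \eqref{eq:diff} lie in $2\m$. The coefficient of $x^3$ gives $Q_0-Q_4\in2\m$, and then the coefficient of $x^2$ gives $a\geq1$. Since $hy$ is a polynomial, \eqref{eq:y} shows that $hy=\mu_{Q_{-1}}-[a=1]$. Put $S_j=Q_1^j+Q_{-1}^j-Q_3^j-Q_5^j$. The last two coefficients of \eqref{eq:diff} give
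\[
S_1\in2\m,\qquad S_2+h_1S_1-[a=1]\in2\m.
\]
As $S_2\equiv S_1^2\equiv0\pmod\m$, we get $a\geq2$, and hence $hy=\mu_{Q_{-1}}$ and $S_2\in2\m$. Therefore
\[
2(Q_1Q_{-1}-Q_3Q_5)=S_1(Q_1+Q_{-1}+Q_3+Q_5)-S_2\in2\m.
\]
So the two pairs have the same sum and the same product modulo $\m$.

By symmetry $b\geq2$. The coefficients of $x^{-2}$ and $x^{-3}$ in \eqref{eq:F} now show that the pairs $\{Q_{-1},Q_1\}$ and $\{Q_7,Q_9\}$ have the same sum and the same sum of squares. These pairs are therefore equal.
\end{proof}

\emph{Case 1: $Q_7=Q_1$.} Then $(Q_5,Q_6,Q_7)=(Q_3,Q_2,Q_1)$, and Claim~\ref{cl:pairs} gives $Q_{-1}\equiv Q_1\equiv Q_3\pmod\m$. Equation \eqref{eq:r8} reads
\begin{equation}\label{eq:eis}
(x-Q_4)h=r+2\mu_{Q_3},
\end{equation}
so $\bar h=x^3$. The formula for $h_1$ in \eqref{eq:block} gives $Q_2\in\m$, and the formula for $h_2$ then gives $Q_{-1},Q_1,Q_3\in\m$. Hence $\bar\mu_{Q_3}=\bar\mu_{Q_{-1}}=x^2+1$.

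By \eqref{eq:2m}, the non-leading coefficients of the monic quartic \eqref{eq:eis} lie in $2\OO$, and its constant term has valuation exactly $1$. All its roots thus have valuation $1/4$. So $\nu(Q_4)=1/4$ and $\nu(h_3)=3/4$. Since $h_1-Q_4\in2\OO$, also $\nu(h_1)=1/4$. The equation $\psi(Q_2)=0$ can be written as
\[
Q_2\,(Q_2^2+h_1Q_2+h_2+3)=-h_1-h_3,
\]
which gives $\nu(Q_2)=1/4$. Consequently $ch_1$ and $cQ_2$ have valuation $1/8$, and both are irrational.

The monic polynomial $h/\phi_{-a,-1}$ divides both $h$ and $hy=\mu_{Q_{-1}}$, and these are coprime modulo $\m$. So it equals $1$. Thus $a=3$, and $(Q_{-3},Q_{-2},Q_{-1})$ is a block. By \eqref{eq:block}, $Q_{-3}$ and $Q_{-2}$ lie in $\m$. Since $\bar\psi=x^3+x$, only one root of $\psi$ lies in $\m$. Hence $Q_{-2}=Q_2$, and so $Q_{-1}\in\{Q_1,Q_3\}$. By \eqref{eq:mu} and \eqref{eq:diff},
\[
r-q=(Q_0-Q_4)h+\lambda(x-Q_2)
\]
for some real $\lambda$. In the non-zero rational polynomial $\hat r-\hat q$, the second coefficient divided by the leading one is therefore $ch_1$ if $Q_0\neq Q_4$, and $-cQ_2$ otherwise. This is a contradiction.

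\medskip
\emph{Case 2: $Q_7=Q_{-1}\neq Q_1$.} If $Q_6=Q_2$, then $(Q_5,Q_7)=(Q_1,Q_3)$, and \eqref{eq:diff} becomes $r-q=(Q_0-Q_4)h$. Claim~\ref{cl:multiple} excludes this. So $Q_2$ and $Q_6$ are distinct roots of $\psi$. Their difference is $Q_5+Q_7-Q_1-Q_3$, which lies in $\m$ by Claim~\ref{cl:pairs}. Hence $\bar Q_2$ is a multiple root of $\bar\psi$.

We finish by computing in $\OO/\m$, omitting the bars. Put $\sigma=Q_4$ and $\delta=Q_3+Q_5$. By \eqref{eq:2m} and \eqref{eq:r8},
\[
x^4=(x+\sigma)h+\delta(x+\delta+h_1).
\]
Comparing coefficients gives $h_1=\sigma$, $h_2=\sigma^2$, $h_3=\sigma^3+\delta$ and $\delta^2=\sigma^4$. Thus $\psi'=x^2+h_2+1=(x+\sigma+1)^2$, and the multiple root is $Q_2=\sigma+1$. It follows that $Q_1+Q_3=h_1+Q_2=1$. In particular $Q_1\neq Q_3$, so Claim~\ref{cl:pairs} forces $Q_1=Q_5$. Then $\delta=1$, which gives $\sigma=1$, $h_3=0$ and $Q_2=0$. But now $\psi(Q_2)=h_3+h_1=1$, contradicting \eqref{eq:block}.
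\end{proof}

\end{document}
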